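\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Well-posedness of the Markov local-field equation\\ with unbounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Markov local-field equation, a conditional McKean--Vlasov equation
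associated with interacting diffusions on the $\kappa$-regular tree. Hu and Ramanan
proved that it is well posed for bounded interactions and asked what happens for
drifts of linear growth. For every Borel drift of linear growth, we prove existence
from any symmetric initial law with a finite second moment. We prove uniqueness in law
under a Carleman-type moment condition, which allows initial tails of order
$\exp(-|x|^2/\log|x|)$. A condition of this kind is needed. For every $\kappa\ge3$
and $\beta>2$, there are smooth potentials with gradients of linear growth and an
initial law with tails at most of order $\exp(-|x|^2/\log^\beta|x|)$ for which the
equation has two solutions. Under strong confinement, including the $\phi^4$ model,
finitely many polynomial moments suffice, and superlinear interactions can be treated.
Uniqueness is obtained from the filtering problem of deciding which of two solutions
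produced an observed path.
\end{abstract}

\section{Introduction}

This paper concerns existence and uniqueness for the system
\begin{align}
dX_0(t)&=b(X(t))\,dt+\sqrt2\,dB_0(t),\label{root}\\
dX_v(t)&=\gamma(t,X_v(t),X_0(t))\,dt+\sqrt2\,dB_v(t),\qquad 1\le v\le\kappa,\label{leaf}
\end{align}
in which $\kappa\ge2$, the components of $X=(X_0,\dots,X_\kappa)$ take values in
$\R^d$, the $B_v$ are independent standard Brownian motions, and $\gamma$ is tied to
the law of the solution by
\begin{equation}\label{gam}
\gamma(t,X_0(t),X_1(t))=\E[b(X(t))\mid X_0(t),X_1(t)].
\end{equation}
We call $X_0$ the root and the other components the leaves. The main example is
\begin{equation}\label{grad}
b(x)=-\nabla U(x_0)-\sum_{v=1}^\kappa\nabla W(x_0-x_v),
\end{equation}
for which \eqref{root}--\eqref{gam} is the \emph{Markov local-field equation} of Hu
and Ramanan \cite{HR24}.\footnote{Their function $\gamma$ is the negative of ours.}

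The equation comes from the theory of interacting diffusions on sparse graphs. Place a
particle at each vertex of a large random $\kappa$-regular graph, with a drift $b$
that depends on its own state and those of its neighbors. Lacker, Ramanan and Wu
\cite{LRW23} showed that a typical particle and its neighbors satisfy a closed
equation in the limit. That equation has the form \eqref{root}--\eqref{gam}, except
that one conditions on the whole past of $(X_0,X_1)$. Conditioning only on the present
gives a more tractable evolution. It dissipates a free energy, and its stationary laws
are marginals of Gibbs measures on the tree \cite{HR24}. (See also \cite{LZ21}.)

The cost of this simplification is that no infinite particle system is available from
which to deduce well-posedness. Existence and uniqueness are proved in \cite{HR24} when
$\nabla W$ is bounded, and Open Problem~1 of that paper asks for more general
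conditions on the drift, such as linear growth. For unbounded interactions, the only
well-posedness result we know is Theorem~2.9 of \cite{HR25}. It treats $d=1$,
quadratic $U$ and $W$, and nondegenerate centered Gaussian initial laws, and it gives
uniqueness among solutions for which $\gamma$ has linear growth.

Related equations are mostly studied under the assumption that the function being
conditioned is bounded \cite{Arn25,BJT11,JLR10}. The difficulty is that conditioning
does not preserve growth bounds: when $b$ is linear, the right side of \eqref{gam}
need not even be locally bounded. Conforti, Lacker and Pal \cite{CLP23} do allow linear
growth for their projected Langevin dynamics (see also \cite{SZ26}). There the
conditioning variables have prescribed, time-independent, sub-Gaussian laws. In
\eqref{gam}, the law of the conditioning variables is one of the unknowns.

We answer the question of Hu and Ramanan for drifts of linear growth, and the answer
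has two parts. The equation is well posed, with no regularity of $b$ or of the initial
law and no growth assumption on $\gamma$, if the initial tails are Gaussian or slightly
heavier (Theorem~\ref{thmL}). If the tails are a little heavier still, solutions exist
but need not be unique, even for \eqref{grad} with smooth $U$ and $W$
(Theorems~\ref{thmE} and~\ref{thmN}). We also show that a strongly confining $U$
removes the need for exponential moments (Theorem~\ref{thmC}).

To compare two solutions, we select one by tossing a coin and try to infer the toss
from the path. The resulting distance is the triangular discrimination of the two laws,
which is comparable to the squared Hellinger distance (for the latter, see
\cite[Chapters IV and V]{JS03}). It takes the place of the relative entropy used for
bounded interactions in, for example, \cite{Lac18}. Its advantage is that the error made
in truncating the interaction is controlled by the tails of each solution under its own
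law. Balancing a truncation against Gaussian moment bounds is the method by which
Crisan, Janjigian and Kurtz \cite[Section 3.1]{CJK18} prove uniqueness for a weighted
particle system interacting through a conditional expectation. We let the truncation
level vary with the distance, as in Yudovich's argument \cite{Yud95} for the Euler
equations.

\section{Standing conditions and main theorems}

Write $\jp{y}=(1+|y|^2)^{1/2}$, $\|\xi\|_p=\E[|\xi|^p]^{1/p}$ and
$\dtv(P,Q)=\sup_A|P(A)-Q(A)|$. A law $\mu$ on $(\R^d)^{\kappa+1}$ is \emph{symmetric}
if it is invariant under permutations of $x_1,\dots,x_\kappa$ and gives $(x_0,x_1)$ and
$(x_1,x_0)$ the same distribution. All the coordinates then have the same law, and we
set
\[
M_p(\mu)=\Big(\int\jp{x_0}^p\,\mu(dx)\Big)^{1/p}.
\]
The following condition is in force throughout.

\begin{condition}\label{cond}
The drift is $b(x)=a(x_0)+\varphi(x)$, where $a$ and $\varphi$ are Borel and $\varphi$
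is invariant under permutations of $x_1,\dots,x_\kappa$. There are constants
$K,m,r\ge1$ and $c\ge0$ with
\[
|a(y)|\le K\jp{y}^m,\qquad y\cdot a(y)\le K\jp{y}^2-c\jp{y}^{m+1},\qquad
|\varphi(x)|\le K\sum_{v=0}^\kappa\jp{x_v}^r,
\]
and at least one of the following holds:
\begin{itemize}
\item[(L)] $r=1$;
\item[(C)] $c>0$ and $m\ge2r+1$.
\end{itemize}
\end{condition}

Drifts of linear growth are the case $m=r=1$, $c=0$. The $\phi^4$, or Allen--Cahn,
model has $U(y)=\frac14|y|^4-\frac12|y|^2$ and quadratic $W$. It satisfies both (L) and
(C) with $r=1$ and $m=3$.

\begin{definition}\label{defsol}
A \emph{solution} with initial law $\mu$ consists of a Borel function $\gamma$ and a
weak solution $X$ of \eqref{root}--\eqref{leaf} on $[0,\infty)$ such that $X(0)$ has law
$\mu$, the law of $X(t)$ is symmetric for every $t$,
\begin{equation}\label{integ}
\E\int_0^T\big(|a(X_0(t))|+|\varphi(X(t))|\big)\,dt<\infty,\qquad T>0,
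\end{equation}
and \eqref{gam} holds for almost every $t$. Uniqueness always refers to the law of $X$
on path space.
\end{definition}

\begin{theorem}\label{thmE}
If $\mu$ is symmetric and $M_{2m}(\mu)<\infty$, there is a solution with initial law
$\mu$. It is a Markov process, $\E[|b(X(t))|^2]$ is locally bounded, and for every $t>0$,
$X(t)$ has a density and \eqref{gam} holds.
\end{theorem}

The proof is in Section~\ref{secE}.

\begin{remark}
In place of \eqref{integ}, Hu and Ramanan require that $X$ be Markov and that $\gamma$
be square integrable along almost every path; see \cite[Definition 2.6]{HR25}. Every
solution constructed below, including the two in Theorem~\ref{thmN}, has these
properties. Conversely, if $b$ has linear growth and $M_1(\mu)<\infty$, their linear
growth solutions satisfy \eqref{integ} by Gronwall's inequality.
\end{remark}

\begin{theorem}\label{thmL}
Assume {\rm(L)}. If $\mu$ is symmetric, has all moments finite, and
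\begin{equation}\label{carl}
\sum_{p=2}^\infty M_p(\mu)^{-2}=\infty,
\end{equation}
then there is exactly one solution with initial law $\mu$.

Moreover, for each $A,T>0$ there is $\lambda>0$ with the following property. If
$\mu^+$ and $\mu^-$ are symmetric and $M_p(\mu^\pm)^2\le Ap$ for all $p\ge2$, then the
laws $P_T^\pm$ of the corresponding solutions on $[0,T]$ satisfy
\begin{equation}\label{stab}
\dtv(P_T^+,P_T^-)\le e\,\dtv(\mu^+,\mu^-)^{\lambda}.
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{thmE} gives existence. The other assertions are proved in
Section~\ref{secL}.
\end{proof}

\begin{remark}\label{remtail}
A bound $M_p^2\le Ap$ says that the law is sub-Gaussian. If, for some $\delta>0$, the
function $\exp(\delta|x_0|^2/\log(e+|x_0|))$ is $\mu$-integrable, then
$M_p(\mu)^2\le Cp\log p$, and \eqref{carl} holds.
\end{remark}

Uniqueness in the next theorem is proved in Section~\ref{secC}.

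\begin{theorem}\label{thmC}
Assume {\rm(C)}. There is $p_0<\infty$, depending only on $\kappa$, $d$ and the
constants in Condition~\ref{cond}, such that every symmetric $\mu$ with
$M_{p_0}(\mu)<\infty$ is the initial law of exactly one solution. If $m>2r+1$, one can
take $p_0=2m$.
\end{theorem}

Without strong confinement, even finiteness of all moments is far from sufficient. We
prove the following in Section~\ref{secN}.

\begin{theorem}\label{thmN}
Let $d=1$, $\kappa\ge3$ and $\beta>2$. There are $U,W\in C^\infty(\R)$, with $W$ even,
$|U'(y)|+|W'(y)|\le4\jp{y}$ and $U(y)/y^2\to\frac12$ as $|y|\to\infty$, and a symmetric
law $\mu$ with a smooth density and
\begin{equation}\label{heavy}
\int\exp\Big(\frac{|x_0|^2}{\log^\beta(e+|x_0|)}\Big)\mu(dx)<\infty,
\end{equation}
such that the equation with drift \eqref{grad} has two solutions with initial law
$\mu$. They give different laws to $X_0(t)$ for every $t\in(0,1]$.
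\end{theorem}

\begin{remark}
Thus, for drifts of linear growth and $\kappa\ge3$, condition \eqref{heavy} guarantees
uniqueness when $\beta\le1$ and does not when $\beta>2$. We do not decide the range
$1<\beta\le2$. Nor do we know whether uniqueness can fail when $\kappa=2$ or when $b$ is
globally Lipschitz. Locally singular interactions are not treated here.
\end{remark}

\section{Existence and uniqueness}

We begin with moment bounds and an estimate for the distance between two solutions. The
moment bounds use only the equation for the root and the symmetry of the law, so they
require no information about $\gamma$.

\begin{lemma}\label{mom}
There is a constant $C$, depending only on $\kappa$, $d$ and the constants in
Condition~\ref{cond}, such that every solution with $M_2(\mu)<\infty$ satisfies, for all
$p\ge2$ and $t>0$,
\begin{equation}\label{momL}
\|\jp{X_0(t)}\|_p^2\le e^{Ct}\big(M_p(\mu)^2+p\big),
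\end{equation}
and, in case {\rm(C)},
\begin{equation}\label{momC}
\|\jp{X_0(t)}\|_p^2\le C\big(p^{2/(m+1)}+t^{-2/(m-1)}\big).
\end{equation}
The bound \eqref{momL} also holds, with the same $C$, for solutions corresponding to
\begin{equation}\label{trunc}
a^n(y)=a(y)\mathbf 1_{\{|y|\le n\}},\qquad
\varphi^n(x)=\varphi(x)\mathbf 1_{\{\max_v|x_v|\le n\}}.
\end{equation}
\end{lemma}

\begin{proof}
If (C) fails, take $c=0$. Put $\rho_v=\jp{X_v}$. By \eqref{root} and \eqref{integ},
$\E[\rho_0(t)]$ is locally bounded. Since $c\rho_0^m\le|a(X_0)|+K\rho_0$, in case (C)
the function $\E[\rho_0(t)^m]$ is locally integrable.

Suppose first that $M_p(\mu)<\infty$. For $A>0$, define $V$ by $V(0)=0$ and
\[
V'(s)=\frac{ps^{p-1}}{1+(s/A)^{p-1}}.
\]
Then $V'$ is bounded and increasing, and $V'(s)/s^{p-1}$ is decreasing. Hence
$sV''\le(p-1)V'$ and $sV'\le pV$. By monotonicity,
\[
V'(\rho_0)\rho_v^r\le V'(\rho_0)\rho_0^r+V'(\rho_v)\rho_v^r,
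\]
and the two terms on the right have the same expectation. In both cases (L) and (C), we
have $2K(\kappa+1)\rho^r\le C\rho+\frac c2\rho^m$ for $\rho\ge1$. Since
$|\nabla\jp{y}|\le1$ and $\Delta\jp{y}\le d/\jp{y}$, It\^o's formula gives, for $s<t$,
\begin{equation}\label{itoV}
\E[V(\rho_0(t))]-\E[V(\rho_0(s))]\le\int_s^t\E\Big[V'(\rho_0)\Big(\frac{p+d}{\rho_0}
+C\rho_0-\frac c2\rho_0^m\Big)\Big]du.
\end{equation}
For the coefficients \eqref{trunc}, the terms containing $\rho_0^r$ and $\rho_0^m$ in
this computation all carry the factor $\mathbf 1_{\{|X_0|\le n\}}$. So \eqref{itoV}
holds for them with its last term deleted.

Gronwall's inequality and $sV'\le pV$ bound $\E[V(\rho_0(t))]$ uniformly in $A$. Letting
$A\to\infty$, we find that $y(t)=\E[\rho_0(t)^p]$ is locally bounded and, by monotone
convergence,
\begin{equation}\label{yineq}
y(t)-y(s)\le p\int_s^t\Big((p+d)\E[\rho_0^{p-2}]+Cy-\frac c2\E[\rho_0^{p+m-1}]\Big)du.
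\end{equation}
By Jensen's inequality and comparison, $y^{2/p}$ is dominated by the solution of
\[
z'=2(p+d)+2Cz-cz^{(m+1)/2}
\]
with the same initial value. Dropping the last term gives \eqref{momL}. In case (C),
$z'\le-\frac c2z^{(m+1)/2}$ as long as $z$ exceeds a fixed multiple of $p^{2/(m+1)}$,
which gives \eqref{momC}.

Finally, in case (C), \eqref{yineq} shows that a finite moment of order $p$ at one time
yields a finite moment of order $p+m-1$ at almost all, and hence all, later times.
Starting from $p=2$, we see that all moments are finite at each time $s>0$. Applying
\eqref{momC} from time $s$ and letting $s\downarrow0$ removes the assumption
$M_p(\mu)<\infty$.
\end{proof}

Next, let $P^+$ and $P^-$ be the laws of weak solutions, in a Euclidean space, of
\begin{equation}\label{twosde}
dX=h^\pm(t,X(t))\,dt+\sqrt2\,dB,\qquad \E^\pm\int_0^T|h^\pm(t,X(t))|^2dt<\infty,\quad T>0.
\end{equation}
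Let $\theta$ be uniform on $\{-1,1\}$, and, given $\theta$, let $X$ have law $P^\theta$.
Define
\[
Z(t)=\E[\theta\mid\F_t^X],\qquad D(t)=\E[Z(t)^2].
\]
On $\F^X_t$, the density of $P^\pm$ with respect to $\frac12(P^++P^-)$ is $1\pm Z(t)$.
Thus $\dtv(P_t^+,P_t^-)=\E|Z(t)|$, and
\begin{equation}\label{DTV}
\dtv(P_t^+,P_t^-)^2\le D(t)\le\dtv(P_t^+,P_t^-).
\end{equation}
The filtering equation (see Appendix~\ref{appfilt}) gives
\begin{equation}\label{Did}
D(t)=D(0)+\frac18\int_0^t\E\big[(1-Z(s)^2)^2\,|(h^+-h^-)(s,X(s))|^2\big]ds.
\end{equation}
In particular, $D$ is nondecreasing and absolutely continuous.

\begin{proposition}\label{key}
Let $P^\pm$ be the laws of two solutions with the same $b$, and suppose that
$\E^\pm\int_0^T|b(X(t))|^2dt<\infty$ for all $T$. For almost every $t$ with $D(t)>0$,
\begin{equation}\label{keyp}
D'(t)\le2\kappa\,\|\varphi(X(t))\|_p^2\,D(t)^{1-2/p}\qquad\text{for all }p\ge2,
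\end{equation}
the norm being taken under $\frac12(P^++P^-)$. Consequently, $\Lambda=\log(e^2/D)$
satisfies
\begin{equation}\label{keyL}
-\Lambda'(t)\le2e^2\kappa\,\|\varphi(X(t))\|_{\Lambda(t)}^2.
\end{equation}
\end{proposition}

\begin{proof}
By symmetry and Jensen's inequality, the drifts of the leaves are square integrable, so
\eqref{Did} applies. Fix a time at which \eqref{Did} can be differentiated and
\eqref{gam} holds for both solutions, and suppress it from the notation. Put
\[
\delta=\gamma^+-\gamma^-,\qquad\G=\sigma(X_0,X_1),\qquad\bar Z=\E[\theta\mid\G].
\]
The drifts of the root agree. For each leaf,
\[
\E[(1-Z^2)^2\mid X_v,X_0]\le\E[1-Z^2\mid X_v,X_0]\le1-\E[\theta\mid X_v,X_0]^2,
\]
and $(\theta,X_v,X_0)$ has the same law as $(\theta,X_0,X_1)$. Therefore
\begin{equation}\label{k1}
D'\le\frac\kappa8\,\E\big[(1-\bar Z^2)\,|\delta(X_0,X_1)|^2\big].
\end{equation}
Since $a(X_0)$ is $\G$-measurable and $\E[b(X)\mid\theta,\G]=\gamma^\theta(X_0,X_1)$,
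\begin{equation}\label{k2}
\Cov(\theta,\varphi(X)\mid\G)=\Cov(\theta,\gamma^\theta(X_0,X_1)\mid\G)
=\tfrac12(1-\bar Z^2)\,\delta(X_0,X_1).
\end{equation}

For $R>0$, write $\varphi(X)=\varphi_1+\varphi_2$ with
$\varphi_1=\varphi(X)\mathbf 1_{\{|\varphi(X)|\le R\}}$. Because $\varphi_1$ is a
function of $X$, we may replace $\theta$ by $Z$ in its covariance with $\varphi_1$.
Using $Z^2\le1$ in the second inequality,
\[
|\Cov(\theta,\varphi_1\mid\G)|^2\le R^2\big(\E[Z^2\mid\G]-\bar Z^2\big)
\le R^2(1-\bar Z^2)\,\E[Z^2\mid\G].
\]
For the remainder, the Cauchy--Schwarz inequality gives
\[
|\Cov(\theta,\varphi_2\mid\G)|^2\le(1-\bar Z^2)\,\E[|\varphi_2|^2\mid\G].
\]
Both bounds contain the factor $1-\bar Z^2$. Inserting them in \eqref{k2} and cancelling
this factor where it is positive, we obtain
\[
(1-\bar Z^2)|\delta(X_0,X_1)|^2\le8\,\E\big[R^2Z^2+|\varphi_2|^2\mid\G\big].
\]
Now \eqref{k1} yields $D'\le\kappa\big(R^2D+R^{2-p}\|\varphi(X)\|_p^p\big)$. The choice
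$R=\|\varphi(X)\|_pD^{-1/p}$ gives \eqref{keyp}. For $p=\Lambda\ge2$ we have
$D^{-2/p}\le e^2$, which gives \eqref{keyL}.
\end{proof}

If $M_{2m}(\mu)<\infty$, then by \eqref{momL} every solution has the square
integrability required in Proposition~\ref{key}. Suppose two such solutions have the
same initial law but different laws. By \eqref{DTV}, $t_0=\sup\{t:D(t)=0\}$ is then
finite, and
\begin{equation}\label{blow}
\Lambda<\infty\ \text{ on }(t_0,\infty),\qquad\lim_{s\downarrow t_0}\Lambda(s)=\infty.
\end{equation}
Both uniqueness proofs consist of ruling this out.

\subsection{Proof of uniqueness and stability in Theorem~\ref{thmL}}\label{secL}

Write $M_p=M_p(\mu)$. By \eqref{momL} and \eqref{keyL}, on bounded time intervals
\[
-\Lambda'\le C\big(M_\Lambda^2+\Lambda\big).
\]
So \eqref{blow} would imply $\int_2^\infty(M_p^2+p)^{-1}dp<\infty$. Since $M_p$ is
nondecreasing, Cauchy's condensation test turns this into
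$\sum_js_j/(1+s_j)<\infty$, where $s_j=2^jM_{2^j}^{-2}$. Hence $\sum_js_j<\infty$. By
the same test, this contradicts \eqref{carl}.

For \eqref{stab}, we may assume that $D(0)>0$. The same estimates give
$-\Lambda'\le C\Lambda$ on $[0,T]$, where $C$ depends on the initial laws only through
$A$. Thus $\Lambda(T)\ge e^{-CT}\Lambda(0)$, and \eqref{DTV} gives \eqref{stab} with
$\lambda=\frac12e^{-CT}$.\qed

\subsection{Proof of uniqueness in Theorem~\ref{thmC}}\label{secC}

Put $\nu=2r/(m-1)\le1$. By \eqref{momC}, applied with exponent $rp$, we have
$\|\varphi(X(t))\|_p^2\le C(p+t^{-\nu})$. Hence
\[
-\Lambda'(t)\le C_0\big(\Lambda(t)+t^{-\nu}\big),
\]
with $C_0$ independent of $\mu$. By Gronwall's inequality, for $t_0<s<t_0+1$,
\[
\Lambda(s)\le e^{C_0}\Big(\Lambda(t_0+1)+C_0\int_s^{t_0+1}u^{-\nu}du\Big).
\]
This contradicts \eqref{blow} unless $\nu=1$ and $t_0=0$, and so it settles the case
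$m>2r+1$.

In the remaining case, the last display says that $D(s)\ge c_1s^{N}$ on $(0,1)$, where
$c_1>0$ and $N=C_0e^{C_0}$. Let $p=2N+2$ and $p_0=\max(2m,rp)$. By \eqref{momL},
$\|\varphi(X(t))\|_p$ is bounded on $[0,1]$. Then \eqref{keyp} shows that $D^{2/p}$ has a
bounded derivative, so $D(s)\le Cs^{N+1}$. This is a contradiction for small $s$.\qed

\subsection{Proof of Theorem~\ref{thmE}}\label{secE}

For a probability density $q$ on $(\R^d)^{\kappa+1}$ under which $b$ is integrable, let
$\bar q$ be the density of $(x_0,x_1)$, and set
\[
\Gamma[b,q](x_0,x_1)=\frac1{\bar q(x_0,x_1)}\int b(x)q(x)\,dx_2\cdots dx_\kappa,
\]
with the value zero where this expression is undefined. Suppose that $q^n\to q$ in $L^1$,
$b^n\to b$ pointwise, and $\sup_n\int|b^n|^2q^n<\infty$. Then $b^nq^n\to bq$ in $L^1$ by
Vitali's theorem. The numerators and denominators in $\Gamma$ therefore converge in
$L^1$, and
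\begin{equation}\label{Gconv}
\Gamma[b^n,q^n]\to\Gamma[b,q]\quad\text{in measure with respect to }\bar q.
\end{equation}

\begin{lemma}\label{closed}
Let $X^n$ be solutions with coefficients $a^n,\varphi^n$ and initial law $\mu$. Assume
that $a^n\to a$ and $\varphi^n\to\varphi$ pointwise, and that
\[
\sup_n\sup_{t\le T}\E\big[|a^n(X^n_0(t))|^2+|\varphi^n(X^n(t))|^2\big]<\infty,\qquad T>0.
\]
Then a subsequence converges in distribution to a solution for $a,\varphi$ with all the
properties listed in Theorem~\ref{thmE}. The laws at each time $t>0$ converge in total
variation.
\end{lemma}

\begin{proof}
By symmetry and Jensen's inequality, the drifts of the leaves are also bounded in $L^2$.
Lemma~\ref{compact} gives a limit $X$ whose densities $q_t$ are the $L^1$ limits of those
of $X^n(t)$. They are symmetric, and Fatou's lemma preserves the bound on $a$ and
$\varphi$. By \eqref{Gconv} and the symmetry of $q_t$, the drift of the $v$th leaf
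converges in $q_t$-measure to $\Gamma[b,q_t](x_v,x_0)$. The last part of
Lemma~\ref{compact} shows that $X$ is a solution with $\gamma(t,\cdot)=\Gamma[b,q_t]$. It
is Markov by Lemma~\ref{markov}.
\end{proof}

By \eqref{momL} with $p=2m$, Lemma~\ref{closed} applies to solutions for the truncations
\eqref{trunc}. It remains to construct a solution when $b$ is bounded.

Recall that, by Girsanov's theorem, an equation with bounded Borel drift and noise
$\sqrt2\,dB$ has a weak solution that is unique in law. We can therefore construct
$X^n$, with initial law $\mu$ and densities $q^n_t$, successively on the intervals
$[j/n,(j+1)/n]$ by solving \eqref{root}--\eqref{leaf} with
\[
\gamma^n(t,\cdot)=\Gamma\big[b,q^n_{\lfloor nt\rfloor/n}\big]\quad(t\ge1/n),\qquad
\gamma^n(t,\cdot)=0\quad(t<1/n).
\]
By Lemma~\ref{compact}, along a subsequence $X^n$ converges to a process $X$ with
densities $q_t$, and $q^n_{\lfloor nt\rfloor/n}\to q_t$ in $L^1$ for $t>0$. Girsanov's
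theorem and the Cauchy--Schwarz inequality give
\[
P\big(X^n(0)+\sqrt2B^n(t)\in H\big)^2\le e^{Ct}P(X^n(t)\in H)
\]
for Borel sets $H$, uniformly in $n$. Hence $q_t>0$ almost everywhere, and the
convergence in \eqref{Gconv} holds locally in Lebesgue measure. By Lemma~\ref{compact},
$X$ satisfies \eqref{root}--\eqref{gam} with $\gamma(t,\cdot)=\Gamma[b,q_t]$.

We must still check symmetry. With $\gamma$ fixed, \eqref{root}--\eqref{leaf} and $\mu$
are invariant under permutations of the leaves, and hence so is the law of $X$. The
mimicking theorem \cite[Corollary 3.7]{BS13} states that an It\^o process with
integrable drift and constant diffusion coefficient has the same one-time laws as a weak
solution of the equation obtained by conditioning the drift on the current state. Thus
$(X_0,X_1)$ has the one-time laws of the solution of
\[
dY_0=\gamma(t,Y_0,Y_1)\,dt+\sqrt2\,dB_0,\qquad dY_1=\gamma(t,Y_1,Y_0)\,dt+\sqrt2\,dB_1.
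\]
This equation has bounded drift, and both it and its initial law are unchanged when
$Y_0$ and $Y_1$ are exchanged. So the law of $X(t)$ is symmetric.\qed

\section{Nonuniqueness for heavier tails}\label{secN}

Nonuniqueness will be caused by influence arriving from infinity in finite time, as in
Tychonoff's example for the heat equation. Each particle has a level $n$, one neighbor
of level $n+1$, and $k=\kappa-1$ neighbors of level $n-1$. This is the local structure
of the canopy tree \cite{AW06}. A particle rests behind a barrier that it is unlikely to
cross unaided, but it is pulled across quickly once its higher neighbor has crossed. The
crossing times are summable in $n$. In one solution few particles cross, and in the
other a cascade comes down from level infinity.

\subsection{Construction of the potentials and the initial law}

Fix $\zeta\in(1,\beta/2)$, and put
\[
\ell_n=n^{-1/2},\qquad R_n=n^{1/2}(\log n)^\zeta,\qquad z_n=(-1)^nR_n,\qquad f_n=\eta R_n,
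\]
where $\eta\in(0,1/(2\kappa)]$ is chosen below. Fix $n_0\ge3$ so that
$R_n\ge100\ell_n$, $R_{n+1}-R_n\ge100\ell_n$ and $\ell_{n+1}\ge0.9\,\ell_n$ for all
$n\ge n_0$. For these $n$, let
\[
I_n[s,s']=[z_n+s\ell_n,\,z_n+s'\ell_n],\qquad I_n=I_n[-2,14].
\]

Choose a smooth $a=-U'$ with $|a|\le2R_n$ on $I_n[-3,15]$, with $a(y)=-y$ outside these
disjoint intervals, and with
\begin{equation}\label{adef}
\begin{aligned}
a&=R_n\ \text{ on }I_n[-2,-1]\cup I_n[2,12],&\qquad a&=-R_n\ \text{ on }I_n[13,14],\\
a&=-f_n/2\ \text{ on }I_n[0,1],& a&\ge-f_n/2\ \text{ on }I_n[-2,12].
\end{aligned}
\end{equation}
Then $|a(y)|\le3|y|$. Also $U(y)/y^2\to\frac12$, because
$\sum_{j\le n}R_j\ell_j=o(R_n^2)$.

Let $\chi:\R\to[0,1]$ be smooth, supported in $[5,18]$, and equal to $1$ on $[6,17]$.
Let $W'$ be the odd function given by
\[
W'(z_{n+1}-z_n+s\ell_n)=f_n\chi(s),\qquad|s|\le20,\quad n\ge n_0,
\]
and equal to zero outside these intervals and their reflections, which are all disjoint.
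Then $W$ is smooth and even, and $|W'(y)|\le\eta|y|$. For $x\in I_n$ and $y\in I_{n+1}$,
a particle at $y$ contributes $W'(y-x)$ to the drift of a neighbor at $x$, and the
neighbor contributes $-W'(y-x)$ to its drift. By construction, $0\le W'(y-x)\le f_n$, and
\begin{equation}\label{force}
W'(y-x)=
\begin{cases}
f_n,&y\in I_{n+1}[10,14],\ x\in I_n[-2,2],\\
0,&y\in I_{n+1}[-2,4],\ x\in I_n[0,1],\\
0,&y\in I_{n+1}[-2,2],\ x\in I_n.
\end{cases}
\end{equation}
We take $\varphi(x)=-\sum_{v\ge1}W'(x_0-x_v)$, so that
$|\varphi(x)|\le\eta\kappa\sum_v|x_v|$.

To define $\mu$, give the root level $n\ge n_0$ with probability
$\pi_n=(k-1)k^{n_0-n-1}$. Give a uniformly chosen leaf, the \emph{parent}, level $n+1$,
and give the other $k$ leaves level $\max(n-1,n_0)$. Given the levels, the coordinates
are independent, and one of level $j$ has a fixed smooth density supported in
$I_j[-1,0]$. Since $\pi_n=k\pi_{n+1}$, the law $\mu$ is symmetric. Since
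$R_n^2/\log^\beta R_n=o(n)$, it satisfies \eqref{heavy}. For $j\ge n$ we have
$(R_j/R_n)^n\le(j/n)^{(\zeta+1)n}\le C^nk^{j/2}$, and therefore
\begin{equation}\label{Mn}
M_n(\mu)\le CR_n,\qquad n\ge n_0.
\end{equation}

For $N>n_0+2$, define two modifications of $a$. To obtain $a^{N,+}$, replace $a$ by $R_N$
on $I_N[-2,12]$. To obtain $a^{N,-}$, replace $a$ by $-R_N$ on $I_N[0,1]$. Let
$X^{N,\pm}$ be solutions for $a^{N,\pm}$, $\varphi$ and $\mu$, as provided by
Theorem~\ref{thmE}.

\subsection{Estimates for the approximating solutions}

In this subsection, $X$ is any one of the $X^{N,\pm}$ and $\tilde a$ is the
corresponding modification of $a$. Time is restricted to $[0,1]$, and constants do not
depend on $N$ or on the sign. By \eqref{momL} and \eqref{Mn},
$\|\varphi(X(t))\|_n\le C_1\eta R_n$ for $n\ge n_0$, with $C_1$ independent of $\eta$.
We now fix $\eta$ so small that $2C_1\eta\le k^{-2}$.

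Write
\[
dX_v=\big(\tilde a(X_v)+F_v\big)dt+\sqrt2\,dB_v,\qquad0\le v\le\kappa.
\]
Here $F_0=\varphi(X)$. For $v\ge1$, by symmetry, $F_v(t)$ has the law of
$\E[\varphi(X(t))\mid X_0(t),X_1(t)]$. By Jensen's inequality, for every $v$,
\begin{equation}\label{Fv}
\E\big[(|F_v(t)|-R_n/2)^+\big]\le(R_n/2)^{1-n}\|\varphi(X(t))\|_n^n\le R_nk^{-2n}.
\end{equation}

Let $\sigma_{v,n}=\inf\{t:(-1)^nX_v(t)\ge R_n-20\ell_n\}$. The coordinate $X_v$ does not
visit $I_n$ before this time. Let $A_{v,n}$ be the event that at least one of the
following fails:
\begin{gather}
\int_0^1(|F_v(t)|-R_n/2)^+dt\le\ell_n/4,\label{good1}\\
\sqrt2\,|B_v(t)-B_v(s)|\le\ell_n/4+f_n(t-s)/4\quad\text{whenever }\sigma_{v,n}\le s<t\le1.\label{good2}
\end{gather}

\begin{lemma}\label{walls}
Outside $A_{v,n}$, the coordinate $X_v$ does not cross any interval
$I_n[j,j+1]\subset I_n$ on which $\tilde a=R_n$ from right to left, nor any on which
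$\tilde a=-R_n$ from left to right. Moreover, $P(A_{v,n})\le Cn^{-2}\pi_n$.
\end{lemma}

\begin{proof}
Suppose that $X_v$ stays in such an interval during $[s,t]$. By \eqref{good1} and
\eqref{good2}, its displacement in the direction of $\tilde a$ is at least
$(R_n/2-f_n/4)(t-s)-\ell_n/2>-\ell_n$. This proves the first claim.

Divide the time after $\sigma_{v,n}$ into intervals of length $\ell_n/f_n$. If the
oscillation of $\sqrt2B_v$ is at most $\ell_n/8$ on each of those that meet $[0,1]$, then
\eqref{good2} holds. By the strong Markov property of $B_v$ and the Gaussian maximal
inequality, \eqref{good2} fails with probability at most
$\varepsilon_nP(\sigma_{v,n}\le1)$, where
\[
\varepsilon_n=2(1+f_n/\ell_n)\exp(-f_n\ell_n/1024)\le Cn^{-2}.
\]
The last bound holds because $f_n\ell_n=\eta(\log n)^\zeta$ and $\zeta>1$.

Let $n\ge n_0+2$. If $X_v$ starts at a level below $n$ and $\sigma_{v,n}\le1$, then it
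has crossed $I_{n-2}[13,14]$ to the right ($n$ even) or $I_{n-2}[-2,-1]$ to the left ($n$
odd). Hence $P(\sigma_{v,n}\le1)\le2\pi_n+P(A_{v,n-2})$. Together with \eqref{Fv} and
Markov's inequality, this shows that $e_n=P(A_{v,n})/\pi_n$ satisfies
$e_n\le Cn^{-2}(1+e_{n-2})$. So $e_n$ is bounded, and then $e_n\le Cn^{-2}$.
\end{proof}

For $n\ge n_0+2$, let $G_n$ be the event that no $A_{v,j}$ with $0\le v\le\kappa$ and
$n-2\le j\le n+3$ occurs. Then
\begin{equation}\label{Gn}
P(G_n^c)\le Cn^{-2}\pi_n.
\end{equation}
On $G_n$, a coordinate that starts in $I_{n-1}$, $I_n$ or $I_{n+1}$ stays there. For
$j\in\{n,n+1\}$, a coordinate that starts outside $I_j$ never enters it, since it would
first have to cross an end interval of $I_{j-2}$ or $I_{j+2}$ in a forbidden direction.

Let $S_n$ be the event that the root starts at level $n$, and write $X_*$ for the
parent. The next lemma transfers information from one level to the next.

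\begin{lemma}\label{transfer}
For $n\ge n_0+2$, $t\le1$ and Borel $H\subset I_{n+1}$,
\[
\Big|\frac{P(S_n,\,X_*(t)\in H)}{\pi_n}-\frac{P(X_0(t)\in H)}{\pi_{n+1}}\Big|\le Cn^{-2}.
\]
\end{lemma}

\begin{proof}
By symmetry of the law of $X(t)$, the two sums
\[
\sum_{v=1}^\kappa\mathbf 1_{\{X_0(t)\in I_n,\,X_v(t)\in H\}},\qquad
\sum_{v=1}^\kappa\mathbf 1_{\{X_0(t)\in H,\,X_v(t)\in I_n\}}
\]
have the same expectation. On $G_n$, the first is the indicator of
$S_n\cap\{X_*(t)\in H\}$, and the second is $k\mathbf 1_{\{X_0(t)\in H\}}$. Now use
\eqref{Gn} and $\pi_n=k\pi_{n+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmN}}

First take $X=X^{N,+}$, and set
\[
u_n(t)=\pi_n^{-1}P\big(X_0(t)\in I_n[11,14]\big),\qquad
\tau_n=\frac{60\ell_n}{f_n}=\frac{60}{\eta\,n(\log n)^\zeta}.
\]
Let $n_0+2\le n<N$ and $t+\tau_n\le1$. Suppose that $S_n\cap G_n$ occurs and that
$X_*(t)\in I_{n+1}[11,14]$. By Lemma~\ref{walls}, the parent stays in $I_{n+1}[10,14]$
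after time $t$. By \eqref{adef} and \eqref{force}, the drift of the root is then at least
$-f_n/2+f_n$ while the root is in $I_n[-2,2]$. It is at least $R_n-kf_{n-1}\ge f_n/2$
while the root is in $I_n[2,12]$. If the root stayed in $I_n[-2,12]$ throughout
$[t,t+\tau_n]$, then by \eqref{good2} it would move to the right by at least
$f_n\tau_n/4-\ell_n/4>14\ell_n$, which is impossible. So it visits $I_n[12,14]$, and
afterwards it stays in $I_n[11,14]$. Lemma~\ref{transfer} and \eqref{Gn} give
\begin{equation}\label{up}
u_n(t+\tau_n)\ge u_{n+1}(t)-Cn^{-2}.
\end{equation}
At level $N$ the same lower bound on the drift holds wherever the parent is in
$I_{N+1}$. Hence $u_N(t)\ge1-CN^{-2}$ for $\tau_N\le t\le1$.

Next take $X=X^{N,-}$, and set
\[
w_n(t)=\pi_n^{-1}P\big(X_0(t)\in I_n[3,14]\big).
\]
Let $n_0+2\le n<N$. If $G_n$ occurs and $X_0(t)\in I_n[3,14]$, then $S_n$ occurs, and the
root has crossed $I_n[0,1]$ from left to right by time $t$. Suppose the parent had stayed
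in $I_{n+1}[-2,4]$ during this crossing. By \eqref{adef} and \eqref{force}, the drift of
the root would then have been at most $-f_n/2$, and by \eqref{good2} its displacement
would have been at most $\ell_n/4$. So the parent has visited $I_{n+1}[4,14]$, and
Lemma~\ref{walls} shows that $X_*(t)\in I_{n+1}[3,14]$. Lemma~\ref{transfer} and
\eqref{Gn} give
\begin{equation}\label{down}
w_n(t)\le w_{n+1}(t)+Cn^{-2}.
\end{equation}
At level $N$, Lemma~\ref{walls} forbids the crossing of $I_N[0,1]$ on $G_N$. Hence
$w_N(t)\le CN^{-2}$.

The functions $a^{N,\pm}$ converge pointwise to $a$ and obey a common linear growth
bound. By \eqref{momL} and Lemma~\ref{closed}, subsequences of $X^{N,+}$ and $X^{N,-}$
converge to solutions $X^+$ and $X^-$ for the drift \eqref{grad} and the initial law
$\mu$. Their laws at positive times converge in total variation.

Fix $t\in(0,1]$. Since $\zeta>1$, we can choose $n\ge n_0+2$ with
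$\sum_{j\ge n}\tau_j\le t$ and $C\sum_{j\ge n}j^{-2}\le\frac13$. Iterate \eqref{up} and
\eqref{down} from level $N$ down to level $n$, and let $N\to\infty$. We obtain
\[
P\big(X_0^+(t)\in I_n[11,14]\big)\ge\tfrac23\pi_n,\qquad
P\big(X_0^-(t)\in I_n[11,14]\big)\le\tfrac13\pi_n,
\]
so the two laws differ.\qed

\appendix
\section{Appendix}

\subsection{The filtering equation}\label{appfilt}

We use the following case of the theorem of Fujisaki, Kallianpur and Kunita
\cite{FKK72}; see also \cite[Chapter 8]{LS01}. Suppose that $dX=H\,dt+\sqrt2\,dB$, where
$B$ is a Brownian motion for a filtration to which $X$ and $H$ are adapted, and that
$\E\int_0^T|H|^2dt<\infty$. Let $\theta$ be bounded and measurable at time zero. Then
\[
J(t)=\frac1{\sqrt2}\Big(X(t)-X(0)-\int_0^t\E[H(s)\mid\F_s^X]\,ds\Big)
\]
is a standard $\{\F^X_t\}$-Brownian motion, and $Z(t)=\E[\theta\mid\F^X_t]$ satisfies
\[
dZ(t)=\frac1{\sqrt2}\Cov(\theta,H(t)\mid\F_t^X)\cdot dJ(t).
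\]
In the setting of \eqref{twosde}, take $H(t)=h^\theta(t,X(t))$. The covariance is then
$\frac12(1-Z(t)^2)(h^+-h^-)(t,X(t))$, and the It\^o isometry gives \eqref{Did}.

\begin{lemma}\label{markov}
A weak solution of $dX=h(t,X)\,dt+\sqrt2\,dB$ with $\E\int_0^T|h(t,X(t))|^2dt<\infty$
for all $T$ is a Markov process.
\end{lemma}

\begin{proof}
By \eqref{Did} with $h^+=h^-$, two solutions with this integrability property and the
same starting time and starting point have the same law. Almost surely, the regular
conditional laws of $(X(t))_{t\ge s}$ given $\F^X_s$ and given $X(s)$ are both laws of
such solutions started from $X(s)$. Hence they agree.
\end{proof}

\subsection{Compactness of densities}

The proof below compares the process with Brownian motion over a short final time
interval, a device we take from Fournier and Printems \cite{FP10}.

\begin{lemma}\label{compact}
Let $X^n$ be weak solutions of $dX^n=h^n(t,X^n)\,dt+\sqrt2\,dB^n$ with a common initial
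law. Suppose that for each $T$, $\E[|h^n(t,X^n(t))|^2]\le C_T$ for all $n$ and almost all
$t\le T$. Then a subsequence converges in distribution to a continuous process $X$. For
$t>0$, $X^n(t)$ and $X(t)$ have densities $q^n_t$ and $q_t$, and along the subsequence
$q^n_{t_n}\to q_t$ in $L^1$ whenever $t_n\to t$.

If also $h$ is Borel and $h^n(t,\cdot)\to h(t,\cdot)$ in $q_t$-measure for almost every
$t$, then $X$ is a weak solution of $dX=h(t,X)\,dt+\sqrt2\,dB$.
\end{lemma}

\begin{proof}
The $\frac12$-H\"older norms of the drift integrals on $[0,T]$ are bounded in $L^2$,
which gives tightness. Let $g_u$ be the centered Gaussian law with covariance $2u$ times
the identity. For $s<t\le T$, apply \eqref{DTV} and \eqref{Did} from time $s$, with
$h^+=h^n$ and $h^-=0$. Since $(1-Z^2)^2\le2(1+Z)$,
\[
\dtv\big(\operatorname{Law}X^n(t),\ \operatorname{Law}X^n(s)*g_{t-s}\big)^2\le C_T(t-s)/4.
\]
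Letting $s\uparrow t$ shows that $X^n(t)$ has a density. For fixed $s<t$, the densities
of $\operatorname{Law}X^n(s)*g_{t_n-s}$ converge pointwise, and hence in $L^1$ by
Scheff\'e's lemma. Taking $s$ close to $t$, we see that $q^n_{t_n}$ is Cauchy in $L^1$.
Its limit must be the density of $X(t)$. It follows that $t\mapsto q_t$ is continuous in
$L^1$ for $t>0$, so $q_t(x)$ can be chosen jointly measurable.

For the last assertion, let $\psi$ be bounded and continuous. Convergence of the
densities, convergence of the drifts in measure, and the $L^2$ bound give
\[
\E\int_0^T|h^n-\psi|(t,X^n(t))\,dt\longrightarrow\E\int_0^T|h-\psi|(t,X(t))\,dt<\infty.
\]
The right side can be made arbitrarily small by the choice of $\psi$. Consequently
$(X^n,B^n)$ converges in distribution to $(X,B)$, where
$\sqrt2B(t)=X(t)-X(0)-\int_0^th(s,X(s))\,ds$. The process $B$ is a Brownian motion whose
increments are independent of the past of $(X,B)$, because these properties are
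preserved by convergence in distribution.
\end{proof}

\end{document}
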